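\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bK}{\mathbf K}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Point potentials as asymptotics of Schr\"odinger operators\\ on Euclidean space, hyperbolic space and sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d$ there is a family $G^\gamma$ of Green's functions of the Laplacian with a point potential, labelled by a polynomial $\gamma$. For $d\geq4$ they are not resolvent kernels. Derezi\'nski, Ga\ss{} and Ruba conjectured that they nevertheless describe true perturbations far from their support. We determine in which sense this holds on $\rr^d$, $\hh^d$ and $\Sp^d$.

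For $d\geq4$ no $G^\gamma$ is a limit of self-adjoint perturbations with shrinking support. We find the sharp rate at which such perturbations disappear, and all their rescaled limits. Every $G^\gamma$ is, however, a limit of shrinking complex potentials.

For perturbations of fixed range, $G^\gamma$ is the large distance asymptotics of a smooth real potential, to any prescribed order, if and only if $d\leq4$, or $\gamma(0)\neq0$, or $\gamma'(0)<0$. We compute the optimal range for each order. On a large sphere the low-lying poles of $G^\gamma$ then approximate true eigenvalues.
\end{abstract}

\section{Introduction}
\subsection{Laplacians with a point potential}

Let $M$ be $\rr^d$, $\hh^d$ or $\Sp^d$, with $d\geq2$. Let $M_R$ be the same space with all distances multiplied by $R$, so that its curvature $\kappa$ is $0$, $-R^{-2}$, resp.\ $R^{-2}$. Put
\[
H_R:=-\Delta+p^2\kappa,\qquad p:=\tfrac{d-1}{2}.
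\]
We omit the subscript $R$ when no confusion can arise. Let $G(z;x,y)$ be the kernel of $(H-z)^{-1}$. Fix a point $x_0$ and write $g_z(x):=G(z;x,x_0)$. The \emph{Green's functions with a point potential} of \cite{DGR} are
\begin{equation}\label{Ggamma}
G^\gamma(z;x,y)=G(z;x,y)+\frac{g_z(x)g_z(y)}{F(z)},\qquad F:=\gamma+\Sigma .
\end{equation}
Here $\gamma(z)=\sum\gamma_jz^j$ is a real polynomial of degree at most $\lfloor d/2\rfloor-1$, and $\Sigma$ is the \emph{reference self-energy}. On $\rr^d$,
\begin{equation}\label{Sigma}
\Sigma(z)=\frac{1}{(4\pi)^{d/2}\Gamma(d/2)}\times
\begin{cases}\pi z^{(d-3)/2}\sqrt{-z},& d\text{ odd},\\
z^{(d-2)/2}\big(\ln(-z)-2\varepsilon\big),& d\text{ even}.\end{cases}
\end{equation}
The real parameter $\varepsilon$ is arbitrary and fixed throughout.

The paper \cite{DGR} constructs these functions, proves their convergence in the flat limit and locates their poles on the sphere. For $d\geq4$ those results concern formal objects. Its authors conjectured that the $G^\gamma$ are the possible behaviors of true Green's functions far from a perturbation (\cite[Abstract and Sect.~1.2]{DGR}, see also \cite{DGR2}). They also asked whether particular $\gamma$ arise from fine-tuned perturbations with shrinking support \cite[Sect.~3.2]{DGR}. We answer these questions.

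Let $B_\rho$ be the open ball of radius $\rho$ around $x_0$, and let $\Omega_\rho$ be the complement of its closure. A \emph{perturbation of range $\rho$} is a self-adjoint operator $A$, on a Hilbert space containing $L^2(\Omega_\rho)$, such that $Af=Hf$ for all $f\in C_{\rm c}^\infty(\Omega_\rho)$. No symmetry, locality or lower bound is assumed. Its Green's function on $\Omega_\rho$ is denoted $G_A$. A \emph{potential of range $\rho$} is a real radial $V\in C_{\rm c}^\infty(B_\rho\setminus\{x_0\})$, and we write $G_V$ for $G_{H+V}$. Our negative results hold for all perturbations, while our positive results are achieved by potentials.

\subsection{Shrinking perturbations}

For $d\geq4$ set
\[
\nu(\rho):=\frac{\ln(1/\rho)}{8\pi^2}\quad(d=4),\qquad
\nu(\rho):=\frac{\rho^{4-d}}{(d-4)(d-2)^2|\Sp^{d-1}|}\quad(d\geq5).
\]
Theorem \ref{shrink} says that the limit points of $\nu(\rho)(G_A-G)$, where $A$ has range $\rho\to0$, are exactly the functions
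\begin{equation}\label{limit}
g_z(x)g_z(y)\int\frac{\dd\mu(\lambda)}{\lambda-z},\qquad \mu\geq0,\quad\mu(\rr)\leq1 .
\end{equation}
Hence $G_A\to G$, and no $G^\gamma$ is a limit, whatever the fine tuning. The factor $g_z(x)g_z(y)$ is universal. A polynomial denominator is not: it occurs in \eqref{limit} only if $\mu$ is a point mass. Self-adjointness is the only obstruction, since every $G^\gamma$ is a limit for shrinking \emph{complex} potentials (Theorem \ref{complex}).

\subsection{Large distances}

Now keep $\gamma$ and $\rho$ fixed, and look at distances of order $R\to\infty$ and energies of order $R^{-2}$. This is the regime in which \cite{DGR} studies eigenvalue shifts. We ask for perturbations $A_R$ of $H_R$, of range $\rho$, such that
\begin{equation}\label{real}
(G_{A_R}-G^\gamma_R)(z/R^2;Rx,Ry)=\cO(R^{-N}).
\end{equation}
Theorem \ref{main} says that this can be achieved for every $N$ if and only if
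\begin{equation}\label{cond}
d\leq4,\qquad\text{or}\quad\gamma(0)\neq0,\qquad\text{or}\quad\gamma'(0)<0 .
\end{equation}
It is then achieved by potentials, and on $\rr^d$ by a single potential independent of $R$.

We also find the optimal range. To reproduce $\gamma_0,\dots,\gamma_{2n-1}$ one needs $\rho\geq\rho_n(\gamma)$, and every $\rho>\rho_n(\gamma)$ suffices (Theorem \ref{range}). Here $\rho_n(\gamma)$ is the radius at which an explicit $n\times n$ matrix becomes positive, and it is the same in all three geometries. For $d\geq4$ it tends to infinity with $n$, so no fixed range works to all orders.

We do not decide the borderline case $\rho=\rho_n(\gamma)$ for general perturbations. Our construction also gives no bound on the size of the potentials.

\subsection{Comparison with the literature}

For $d\leq3$ the approximation of point interactions by scaled potentials is classical \cite{AGHH}. For $d\geq4$, low energy expansions for a given potential are due to Jensen \cite{J}, and operator models of $G^\gamma$ on enlarged spaces are discussed in \cite{Sh,Ku}. Our class of perturbations is modelled on the black boxes of \cite{SZ}.

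The positivity behind our negative results goes back to Wigner \cite{W}, and its relation to Loewner's theory to Wigner and von Neumann \cite{WN}. The closest earlier result is that of Hammer and Lee \cite{HL}, who extended \cite{PC} to all dimensions. For rotation invariant interactions on $\rr^d$ they proved what is, in our notation, the bound $\rho\geq\rho_1(\gamma)$. They also noted that it excludes $\gamma=0$ for $d\geq5$. We show that their bound is optimal, and we find all the further constraints and prove them sufficient.

Hur \cite{Hur} proved that Weyl functions of half-line Schr\"odinger operators are dense among Nevanlinna functions. The case $L=0$ of Theorem \ref{dense} is a version of his result, and Lemma \ref{transfer} follows his idea of comparing with canonical systems. We need more: one potential has to control several partial waves independently, and to match Taylor coefficients exactly. The step from density to exact matching uses a standard idea of control theory \cite{Kr}.

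\subsection{Strategy of the paper}

Section \ref{s2} gives estimates valid for all perturbations. Section \ref{s3} constructs potentials, using the centrifugal term as a second spectral parameter. Sections \ref{s4} and \ref{s5} treat shrinking, resp.\ fixed range. The Appendix lists the facts on Nevanlinna functions that we use.

Asymptotic statements about kernels are meant locally uniformly in $z\in\cc\setminus\rr$ and $x,y\in M\setminus\{x_0\}$. The Wronskian is $\cW(f,g):=fg'-f'g$.

\section{Green's operators of perturbed Laplacians}\label{s2}
\subsection{Partial waves}

Let $r$ be the distance from $x_0$, and let $s(r)$ be $r$, $R\sinh(r/R)$, resp.\ $R\sin(r/R)$. We represent $s^{-p}y(r)\mathcal Y$, where $\mathcal Y$ is a normalized real spherical harmonic of degree $\ell$, by $y\in L^2(\dd r)$. Then $H$ acts as
\[
h_\ell=-\partial_r^2+c_\ell s^{-2},\qquad c_\ell:=(\ell+p)(\ell+p-1).
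\]
Solutions with spectral parameters $z,w$ satisfy the Lagrange identity
\begin{equation}\label{lag}
\partial_r\cW\big(y(z),y(w)\big)=(z-w)\,y(z)y(w).
\end{equation}
Let $\varphi_\ell(z,r)\sim|\Sp^{d-1}|^{1/2}r^{\ell+p}$ be the solution regular at $0$. For $z$ outside the spectrum, let $\psi_\ell(z,r)$ be the solution that is square integrable at infinity, resp.\ regular at the antipode, with $\cW(\psi_\ell,\varphi_\ell)=1$. The resolvent of $h_\ell$ has the kernel $\varphi_\ell(r_<)\psi_\ell(r_>)$, and $\psi_0$ represents $g_z$.

In the variable $\xi=s(r/2)^2$, the function $g_z$ solves
\[
\Big(\xi(1-\kappa\xi)\partial_\xi^2+\tfrac d2(1-2\kappa\xi)\partial_\xi+z-p^2\kappa\Big)g_z=0 .
\]
By the expansions in \cite[Sects.~2--4]{DGR}, the constant term of its Frobenius series is $-\Sigma(z)$ for odd $d$. For even $d$ it is $-\Sigma(z)+C_{d,\varepsilon}\prod_{j=0}^{d/2-2}\big(z-\kappa(j+\frac12)^2\big)$, with a real constant $C_{d,\varepsilon}$. This may be taken as the definition of $\Sigma$. Consequently, the Frobenius coefficients of $\psi_0+\Sigma\varphi_0$ are real polynomials in $(z,\kappa)$. Therefore
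\begin{equation}\label{u}
u(z,r):=\psi_0(z,r)+F(z)\varphi_0(z,r)
\end{equation}
is entire in $z$, real for real $z$, and jointly analytic in $(z,\kappa)$ for $\kappa$ near $0$. The same is true of $\varphi_\ell$. Note that $\cW(u,\varphi_0)=1$.

\subsection{General perturbations}

Let $A$ have range $\rho$ and let $z\notin\rr$. Let $D_A(z)$ be the difference of the compressions of $(A-z)^{-1}$ and $(H-z)^{-1}$ to $L^2(\Omega_\rho)$. Then $\|D_A(z)\|\leq2/|\Im z|$ and $D_A(z)^*=D_A(\bar z)$. The range of $D_A(z)$ lies in
\[
\cN_z:=\{f\in L^2(\Omega_\rho)\mid (H-z)f=0\text{ in }\Omega_\rho\},
\]
which has the orthogonal basis $s^{-p}\psi_\ell\mathcal Y$. Thus $D_A(z)$ has a smooth kernel $G_A-G$. Its average over both angular variables is $t_A(z)g_z(x)g_z(y)$, with $t_A$ holomorphic. Where $t_A\neq0$ we set
\[
\gamma_A:=1/t_A-\Sigma .
\]

\begin{lemma}\label{tail}
Let $R=1$ and $L\geq1$. If $\rho$ is small and $f\in\cN_z$ contains only angular momenta $\ell\geq L$, then $|f(x)|\leq C\rho^{L-2+d/2}\|f\|$, locally uniformly in $z\notin\rr$ and $x\neq x_0$.
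\end{lemma}
\begin{proof}
Let $Q\subset M\setminus\{x_0\}$ be a rotation invariant compact neighborhood of $x$. Put $v:=(H-\bar z)^{-1}(1_Qf)$. By elliptic regularity, all derivatives of $v$ near $x_0$ are $\cO(\|1_Qf\|)$. Since $v$ contains only $\ell\geq L$, its Taylor polynomial of degree $L-1$ vanishes. Hence $|v|+r|\nabla v|\leq Cr^L\|1_Qf\|$ near $x_0$.

Let $\theta$ be a cutoff equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$, with $|\nabla^j\theta|\leq C\rho^{-j}$. Then $f$ is orthogonal to $(H-\bar z)(1-\theta)v=1_Qf-[H,\theta]v$. So
\[
\|1_Qf\|^2\leq\|f\|\,\|[H,\theta]v\|\leq C\rho^{L-2+d/2}\|f\|\,\|1_Qf\| .
\]
Elliptic regularity turns this into the pointwise bound.
\end{proof}

\begin{lemma}\label{pos}
Let $v(z):=\varphi_0(z)+t_A(z)\psi_0(z)$. For any $z_1,\dots,z_n$ in the upper half-plane, the matrix
$\Big[\cW\big(v(z_j),\overline{v(z_k)}\big)(\rho)\big/(z_j-\bar z_k)\Big]$
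is positive semidefinite.
\end{lemma}
\begin{proof}
Choose radial $f_j\in C_{\rm c}^\infty(\Omega_\rho)$ with $\int\psi_0(z_j)f_j\,\dd r=1$. Let $U_j:=(A-z_j)^{-1}f_j$, and let $\tilde U_j$ be its orthogonal projection onto the radial functions in $L^2(\Omega_\rho)$. Near $r=\rho$ we have $\tilde U_j=v(z_j)$.

By self-adjointness, $(U_k|f_j)-(f_k|U_j)=(\bar z_k-z_j)(U_k|U_j)$. By Green's formula in $r>\rho$, the same quantity equals
\[
(\bar z_k-z_j)(\tilde U_k|\tilde U_j)+\cW\big(\overline{v(z_k)},v(z_j)\big)(\rho).
\]
So our matrix is the Gram matrix of the vectors $U_j-\tilde U_j$.
\end{proof}

\subsection{Radial potentials}

Let $V$ have range $\rho$, and let $y_\ell$ be the regular solution of $(h_\ell+V-z)y=0$. Define the \emph{Weyl functions}
\[
m_\ell^V(z):=-y_\ell'(z,\rho)/y_\ell(z,\rho),\qquad m_\ell^+(z):=-\psi_\ell'(z,\rho)/\psi_\ell(z,\rho).
\]
By \eqref{lag}, $m^V_\ell$ is a meromorphic Nevanlinna function. Integration by parts gives
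\begin{equation}\label{mplus}
m^+_\ell=X_\ell-zY_\ell,\qquad Y_\ell:=|\psi_\ell(\rho)|^{-2}\int_{r>\rho}|\psi_\ell|^2\dd r ,
\end{equation}
where $X_\ell$ is real, and $X_\ell\geq0$ for $\ell\geq1$.

In the $\ell$th wave, $D_{H+V}$ is an operator $D_\ell$ with the kernel $t_\ell\psi_\ell(r)\psi_\ell(r')$. Evaluating Green's functions at $r=r'=\rho$, we find
\begin{equation}\label{t}
t_\ell\psi_\ell(\rho)^2=\frac1{m_\ell^+-m_\ell^V}-\frac1{m_\ell^+-m_\ell^0},\qquad \|D_\ell\|=Y_\ell\,|t_\ell\psi_\ell(\rho)^2| ,
\end{equation}
where $m_\ell^0$ corresponds to $V=0$. For $r\geq\rho$, the solution $y_0$ is proportional to $\psi_0+(\gamma_V+\Sigma)\varphi_0$. Hence
\begin{equation}\label{gV}
\gamma_V-\gamma=-\cW(y_0,u)/\cW(y_0,\varphi_0),
\end{equation}
which continues $\gamma_V$ meromorphically to $\cc$.

\section{Potentials with prescribed Weyl functions}\label{s3}
\subsection{Approximation}

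Let $T_I(V,q)$ be the transfer matrix of $y''=(V+q)y$ across an interval $I$, acting on the column $(y,y')$. Put $S(w):=\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$.

\begin{lemma}\label{transfer}
Let $I=[a,b]$, $r_0\in\,]a,b[$, and let $P(w)=C_kS(w)C_{k-1}\cdots S(w)C_0$ with $C_j\in SL_2(\rr)$. There are real $V_i\in C_{\rm c}^\infty(]a,b[)$ such that $T_I(V_i,q)\to P(q(r_0))$, uniformly for $q$ in compact subsets of $C(I,\cc)$.
\end{lemma}
\begin{proof}
First let $k=0$. Take a smooth function $\alpha>0$ on $I$ and put $\mathbf y:=\alpha(\cos\theta,\sin\theta)$, where $\theta'=\alpha^{-2}$. The matrix $\Phi$ with rows $\mathbf y,\mathbf y'$ has determinant $1$. Hence $\mathbf y''=V\mathbf y$ for a smooth real $V$.

The conditions $\Phi(a)=1$ and $\Phi(b)=C_0$ prescribe $\alpha,\alpha'$ at the endpoints, and $\int_I\alpha^{-2}$ modulo $2\pi$. They can be met with $\int_I\alpha^2$ arbitrarily small. Indeed, take any $\alpha$ with small $L^2$ norm and the right boundary data. Then lower it continuously in the middle of $I$ until $\int_I\alpha^{-2}$ has an admissible value.

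By variation of constants, $T_I(V,q)=C_0Z(b)$, where
\[
Z'=q\,\Phi^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}\Phi\,Z,\qquad Z(a)=1 .
\]
The matrix between $q$ and $Z$ has norm $\alpha^2$. So $\|Z(b)-1\|\leq\exp(\|q\|_\infty\int_I\alpha^2)-1$. Finally, approximate $V$ in $L^1$ by functions in $C_{\rm c}^\infty(]a,b[)$.

For general $k$, choose $k$ disjoint closed intervals $J$ of length $\delta$ within distance $\cO(\delta)$ of $r_0$, and put $V=0$ on them. With $D:=\operatorname{diag}(\delta^{-1/2},\delta^{1/2})$ we have $D^{-1}T_J(0,q)D\to S(q(r_0))$ as $\delta\to0$. For fixed $\delta$, apply the case $k=0$ on the $k+1$ complementary intervals, to approximate $DC_0$, $DC_jD^{-1}$ for $0<j<k$, and $C_kD^{-1}$. Then let $\delta\to0$.
\end{proof}

\begin{theorem}\label{dense}
Fix $\rho$, and let $f_0,\dots,f_L$ be Nevanlinna functions or the constant $\infty$. There is a sequence of potentials $V$ of range $\rho$ along which $m^V_\ell\to f_\ell$ for all $\ell\leq L$, in the chordal metric and locally uniformly on $\cc\setminus\rr$. If all $f_\ell$ are rational, the convergence can be made locally uniform on $\cc$.
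\end{theorem}
\begin{proof}
Fix a disc $|z|\leq T$ and $r_0\in\,]0,\rho[$. Choose $a<r_0$ so small that $\varphi_\ell(z,a)\neq0$ on this disc for $\ell\leq L$. Apply Lemma \ref{transfer} on $[a,\rho]$ with $q=c_\ell s^{-2}-z$.

On $m=-y'/y$, the matrices $C_j$ act as arbitrary real M\"obius maps of determinant $1$. The matrix $S(q(r_0))$ acts as
\[
m\mapsto m+\zeta,\qquad\zeta:=z-c_\ell s(r_0)^{-2}.
\]
Starting with the map $m\mapsto\eta m$, where $\eta\searrow0$, we can replace the initial values at $a$ by $0$. By (A2), for any rational Nevanlinna function $f$ we can therefore approximate all the functions $f(z-c_\ell s(r_0)^{-2})$, $\ell\leq L$, with one potential.

By (A1) we may assume that the $f_\ell$ are rational and vanish at infinity. Take
\[
f(\zeta):=\sum_{\ell=0}^Lf_\ell\big(\zeta+c_\ell s(r_0)^{-2}\big).
\]
The $c_\ell$ are distinct. So as $r_0\to0$ we have $f(z-c_\ell s(r_0)^{-2})=f_\ell(z)+o(1)$, uniformly for $|z|\leq T$.
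\end{proof}

\subsection{Exact Taylor coefficients}

Let $\cA$ be the algebra of $(L+1)$-tuples of real polynomials modulo $z^{2n+1}$. Let $\cA_+\subset\cA$ be the open set where each component $\sum a_jz^j$ has a positive definite \emph{Hankel matrix} $[a_{j+k+1}]_{j,k=0}^{n-1}$. If the functions $m_0^V,\dots,m_L^V$ are regular at $0$, they define an element $m^V\in\cA$.

\begin{theorem}\label{jets}
Fix $\rho$ and $f\in\cA_+$.
\begin{enumerate}
\item There is a potential $V$ of range $\rho$ on $\rr^d$ with $m^V=f$.
\item Let $f(\kappa)\in\cA$ be a smooth curve with $f(0)=f$. For small $\kappa$ there are potentials $V_\kappa$ of range $\rho$ on the space of curvature $\kappa$ such that $m^{V_\kappa}=f(\kappa)$. They lie in a finite-dimensional space of functions of $r$ and converge to $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I=[\rho',\rho]$ and $q(r):=(c_\ell r^{-2}-z)_{\ell\leq L}\in\cA$. For real $U\in C(I)$ with $\|U\|_\infty<1$, solve in $\cA$
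\[
y''=(U+q)y,\qquad y(\rho)=1,\quad y'(\rho)=-f .
\]
Fix $\rho'$ so close to $\rho$ that, for all such $U$, the solution $y$ is invertible on $I$ and $\Psi(U):=-y'(\rho')/y(\rho')\in\cA_+$. The variation of $m=-y'/y$ obeys $(y^2\delta m)'=-y^2\delta U$. Hence $\Psi$ is a submersion at $U$, already for variations in $C^\infty_{\rm c}(]\rho',\rho[)$, provided that
\begin{equation}\label{span}
\text{the values }y(r)^2,\ r\in I,\text{ span }\cA .
\end{equation}

We claim that \eqref{span} holds if $U$ is nowhere differentiable. Such a $U$ has the following property: if $U\alpha+\beta=0$ with $\alpha,\beta\in C^1$, then $\alpha=0$. Let $\langle\cdot\rangle$ be a linear functional on $\cA$ with $\langle y^2\rangle\equiv0$. Let $\mathcal S$ be the set of smooth $a:I\to\cA$ with $\langle ay^2\rangle\equiv0$. For $a\in\mathcal S$, two differentiations give
\[
\langle a'y^2+2ayy'\rangle=0,\qquad\langle a''y^2+4a'yy'+2ay'^2+2aqy^2\rangle=0 .
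\]
In the next derivative the coefficient of $U$ is $4\langle a'y^2+ayy'\rangle$, so it vanishes. Thus $a'\in\mathcal S$ and $\langle ayy'\rangle=0$.

Differentiate the last identity twice, using the results obtained so far for both $a$ and $a'$. We get successively
\[
\langle ay'^2+aqy^2\rangle=0,\qquad\langle4aqyy'+aq'y^2\rangle=0 .
\]
In the next derivative the coefficient of $U$ is $4\langle aqy^2\rangle$. Hence $aq\in\mathcal S$. Since $1\in\mathcal S$, all powers of $q$ lie in $\mathcal S$. As the $c_\ell$ are distinct, $q(\rho)$ generates $\cA$. Since $y(\rho)=1$, the functional is zero, which proves the claim.

Condition \eqref{span} is stable under small $L^1$ changes of $U$. So it also holds for some $U\in C_{\rm c}^\infty(]\rho',\rho[)$ with $\|U\|_\infty<1$. The smooth compactly supported $U_1$ near this $U$ then satisfy \eqref{span}, and their images $\Psi(U_1)$ cover a nonempty open subset of $\cA_+$.

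By (A4) and Theorem \ref{dense}, some potential $V_1$ of range $\rho'$ has its Weyl functions at $\rho'$ in this open set. Say they equal $\Psi(U_1)$. Then $V:=V_1+U_1$ satisfies $m^V=f$.

By \eqref{span} and the same variational formula, $V\mapsto m^V$ is a submersion at this $V$. It depends smoothly on $\kappa$, so the implicit function theorem gives the second part.
\end{proof}

\section{Shrinking perturbations}\label{s4}

In this section $R=1$ and $d\geq4$.

\subsection{Self-adjoint perturbations}

\begin{theorem}\label{shrink}
\begin{enumerate}
\item Let $A_k$ be perturbations of ranges $\rho_k\to0$. Then a subsequence of $\nu(\rho_k)(G_{A_k}-G)$ converges to a function of the form \eqref{limit}.
\item Every function \eqref{limit} is the limit of $\nu(\rho)(G_{V_\rho}-G)$ as $\rho\to0$, for some potentials $V_\rho$ of range $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Near $x_0$ we have $g_z\sim r^{2-d}/((d-2)|\Sp^{d-1}|)$. Hence
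\begin{equation}\label{as}
\psi_0(z,\rho)^2\sim b(\rho):=\frac{\rho^{3-d}}{(d-2)^2|\Sp^{d-1}|},\qquad
\int_{r>\rho}\psi_0(z)\psi_0(w)\,\dd r\sim\nu(\rho).
\end{equation}
Evaluation at $x$ therefore has norm $\cO(\nu^{-1/2})$ on the radial part of $\cN_z$. By Lemma \ref{tail}, it has norm $\cO(\rho^{d/2-1})=o(\nu^{-1/2})$ on the orthogonal complement. Since $\|D_A\|\leq2/|\Im z|$, we get, uniformly in $A$,
\begin{equation}\label{univ}
G_A-G=t_A(z)g_z(x)g_z(y)+o(1/\nu),\qquad t_A=\cO(1/\nu).
\end{equation}

Let $\Im z>0$. Lemma \ref{pos} with $n=1$, together with \eqref{lag}, gives
\[
0\leq\int_0^\rho|\varphi_0|^2\dd r-|t_A|^2\int_{r>\rho}|\psi_0|^2\dd r+\frac{\Im(\omega t_A)}{\Im z},
\]
where $\omega:=\cW(\psi_0,\bar\varphi_0)(\rho)=1+\cO(\rho^2)$. The first integral is $\cO(\rho^d)$. By Montel's theorem, a subsequence of $\nu t_{A_k}$ converges to some $\tau$. Multiplying the inequality by $\nu$, we obtain $\Im\tau\geq|\tau|^2\Im z$. Now (A3) proves the first part.

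For the second part, take $V_\rho=0$ if $\mu=0$. Otherwise (A3) shows that
\[
\int\frac{\dd\mu(\lambda)}{\lambda-z}=-\frac1{z+h(z)}
\]
with a Nevanlinna function $h$. By \eqref{lag}, \eqref{mplus} and \eqref{as},
\[
m_0^+(z)=\Re m_0^+(\ii)-\frac\nu b\big(z+o(1)\big).
\]
In \eqref{t}, replace $m_0^V$ by the Nevanlinna function $\Re m_0^+(\ii)+\frac\nu bh$. The second fraction in \eqref{t} equals $\varphi_0(\rho)\psi_0(\rho)$ and contributes $\cO(\rho^{d-2})=o(1/\nu)$ to $t_0$. Thus $\nu t_0\to-1/(z+h)$.

By Theorem \ref{dense}, for each $\rho$ this Nevanlinna function can be approximated by some $m_0^{V_\rho}$, as well as we like, on any compact subset of $\cc\setminus\rr$. Let these sets exhaust $\cc\setminus\rr$ as $\rho\to0$, and apply \eqref{univ}.
\end{proof}

\subsection{Complex potentials}

\begin{theorem}\label{complex}
For every $\gamma$ there are complex radial $V_\rho\in C_{\rm c}^\infty(B_\rho)$ such that $G_{V_\rho}-G^\gamma\to0$ as $\rho\to0$, away from the zeros of $F$.
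\end{theorem}
\begin{proof}
By a diagonal argument it suffices to treat one compact set $Z\subset\{|z|\leq T\}\setminus\rr$ on which $F\neq0$. For each small $\rho$ we will find
\[
V=U-2\ii T\,1_{B_\rho}+\ii\beta\,\delta(r-\rho),
\]
with $\beta>0$ and $U$ a real potential of range $\rho$, such that on $Z$
\begin{equation}\label{goal}
|t_0-1/F|\leq\rho,\qquad\sup_{\ell\geq1}\|D_\ell\|\leq C_Z .
\end{equation}
This is enough. By Lemma \ref{tail}, the waves $\ell\geq1$ contribute $\cO(\rho^{d-2})$ to the kernel. Moreover, $V$ is a norm limit, as a form on $H^1$, of smooth radial functions supported in $B_{2\rho}$, and the resolvents then converge in norm.

Formula \eqref{t} holds for this $V$ with
\[
m^V_\ell(z)=m_\ell^U(\zeta)-\ii\beta,\qquad\zeta:=z+2\ii T .
\]

\emph{The radial wave.} For small $\rho$, the function $m^*:=-u'(\rho)/u(\rho)$ is holomorphic near the disc $|z|\leq T$. Inserted into \eqref{t}, it gives $t_0=1/F$. On this disc, approximate $m^*$ by $Q\big(\frac{\zeta-2\ii T}{\zeta+2\ii T}\big)$ with a polynomial $Q$. If $\beta>\max_{|w|\leq1}|Q(w)|$, then
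\[
f(\zeta):=\ii\beta+Q\Big(\frac{\zeta-2\ii T}{\zeta+2\ii T}\Big)
\]
is a Nevanlinna function. Let $U$ have range $\rho-\eta$. If $\eta$ is small, and the radial Weyl function of $U$ at $\rho-\eta$ is close to $f$, the first bound in \eqref{goal} holds.

\emph{The other waves.} Let $m_\ell^{\rm D}(\zeta):=-y'(\rho)$, where $y$ is the free solution on $[\rho-\eta,\rho]$ with $y(\rho-\eta)=0$ and $y(\rho)=1$. Whatever $U$ is, $m_\ell^U(\zeta)$ and $m^{\rm D}_\ell(\zeta)$ lie in the same Weyl disc \cite[Ch.~9]{CL}. Its radius is $\big(2\Im\zeta\int_{\rho-\eta}^\rho|e|^2\big)^{-1}$, where $e$ is the free solution with $e(\rho)=0$ and $e'(\rho)=1$. This radius tends to $0$ as $\ell\to\infty$.

Hence there is an $L$, independent of $U$, with $|m^U_\ell-m_\ell^{\rm D}|\leq1$ for $\ell>L$. Apply Theorem \ref{dense} at the radius $\rho-\eta$, with $f_0=f$ and $f_1=\dots=f_L=\infty$. It gives a $U$ for which this bound holds for all $\ell\geq1$.

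Put $E_\ell:=\int_{\rho-\eta}^\rho(|y'|^2+c_\ell s^{-2}|y|^2)\,\dd r$, so that $E_\ell\geq1/\eta$. Integration by parts and the Poincar\'e inequality give $-m_\ell^{\rm D}=E_\ell(1+\cO(\eta^2))$. Thus $-m_\ell^V=E_\ell(1+\cO(\eta))$, uniformly in $\ell\geq1$. For $z\in Z$ we have $|X_\ell+E_\ell-zY_\ell|\geq c_Z(E_\ell+Y_\ell)$. So if $\eta$ was chosen small enough, \eqref{mplus} yields $|m^+_\ell-m_\ell^V|\geq c_ZY_\ell/2$. Also $|m_\ell^+-m_\ell^0|\geq|\Im z|Y_\ell$. By \eqref{t}, the second bound in \eqref{goal} follows.

In all waves $m_\ell^V\neq m_\ell^+$, so $Z$ contains no eigenvalue. As $V$ is relatively form compact, $Z$ lies in the resolvent set.
\end{proof}

\section{Perturbations of fixed range}\label{s5}
\subsection{The critical radii}

With $u$ from \eqref{u}, define the entire function
\[
K_\rho(z,w):=\frac{\cW\big(u(z),u(w)\big)(\rho)}{z-w}.
\]
In this subsection $\kappa=0$. Write $u=\sum u_j(r)z^j$ and $K_\rho=\sum K_{jk}(\rho)z^jw^k$, and set
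\[
\bK_n(\rho):=[K_{jk}(\rho)]_{j,k=0}^{n-1},\qquad\rho_n(\gamma):=\inf\{\rho>0\mid\bK_n(\rho)>0\}.
\]
The matrix $\bK_n$ depends only on $\gamma_0,\dots,\gamma_{2n-1}$.

By \eqref{lag}, $\partial_\rho K_{jk}=u_ju_k$. The $u_j$ are linearly independent on every interval, because $h_0u_j=u_{j-1}$ and $u_0\neq0$. So $\bK_n(\rho)$ is strictly increasing. Thus $\bK_n(\rho)>0$ for $\rho>\rho_n$, while $\bK_n(\rho)\geq0$ implies $\rho\geq\rho_n$.

In odd dimensions, the constant term of $K_\rho$ as a series in $\rho$ is $-\frac{\gamma(z)-\gamma(w)}{z-w}$. So, in terms of the generalized (finite part) integral of \cite{DGR},
\[
K_{jk}(\rho)=\mathrm{gen}\!\int_0^\rho u_ju_k\,\dd r-\gamma_{j+k+1}.
\]
For all $d\geq5$, computing $K_{00}=\cW(u_1,u_0)$ gives the expression behind the bound of \cite{HL}:
\begin{equation}\label{K00}
K_{00}(\rho)=-\gamma_1-\nu(\rho)+\frac{\gamma_0\rho^2}{d-2}+\frac{\gamma_0^2|\Sp^{d-1}|\rho^d}{d}.
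\end{equation}

\begin{proposition}\label{radii}
\begin{enumerate}
\item If \eqref{cond} holds, all $\rho_n$ are finite. Otherwise they are all infinite.
\item If $d\geq4$, then $0<\rho_1\leq\rho_2\leq\dots$ and $\rho_n\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
If \eqref{cond} fails, then $K_{00}<0$ for all $\rho$ by \eqref{K00}. Assume \eqref{cond} and let $c\in\rr^n\setminus\{0\}$. Then $(c|\bK_n(\rho)c)\to+\infty$ as $\rho\to\infty$, unless $\sum c_ju_j$ is square integrable at infinity.

Suppose it is, and let $k$ be the largest index with $c_k\neq0$. The $u_j$ are finite combinations of terms $r^a\ln^br$, and on such functions $h_0$ preserves square integrability at infinity. So $u_0$ is square integrable there. This forces $d\geq5$ and $\gamma_0=0$, hence $\gamma_1<0$. Then $u_1\sim\gamma_1|\Sp^{d-1}|^{1/2}r^p$ is not square integrable, so $k=0$. In this case $(c|\bK_n(\rho)c)\to-\gamma_1c_0^2>0$.

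Thus the decreasing compact sets $\{|c|=1,\ (c|\bK_n(\rho)c)\leq0\}$ have empty intersection. One of them is empty, which proves the first part.

Let $d\geq4$. Then $u_0^2$ is not integrable at $0$, so $\rho_1>0$. Monotonicity in $n$ is clear. Suppose that $\bK_n(\rho)>0$ for some $\rho$ and all $n$. Then \eqref{cond} holds, and $K_\rho(z,\bar z)\geq0$ for all $z$.

Let $z\notin[0,\infty[$ be a zero of $F$. If $z$ is not real, then $K_\rho(z,\bar z)=-\int_\rho^\infty|\psi_0|^2<0$, which is impossible. If $z<0$, then $K_\rho(z,z)=-F'(z)-\int_\rho^\infty\psi_0^2$, so $F'(z)<0$. Thus all residues of $1/F$ on $\cc\setminus[0,\infty[$ are negative.

Now integrate $\frac1{2\pi\ii F}$ over a keyhole contour around $[0,\infty[$, and use \eqref{Sigma} and \eqref{cond}.
\begin{itemize}
\item The large circle contributes $0$ in the limit, since $|F(z)/z|\to\infty$.
\item The small circle contributes $-1/\gamma_1>0$ if $d\geq5$ and $\gamma_0=0$, and $0$ otherwise.
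\item The cut contributes $\frac1\pi\int_0^\infty\Im\frac1{F(\lambda+\ii0)}\dd\lambda>0$, since $\Im\Sigma(\lambda+\ii0)<0$.
\end{itemize}
The total is positive, which contradicts the residue theorem.
\end{proof}

\subsection{The optimal range}

\begin{theorem}\label{range}
Let $d\geq2$ and $n\geq1$.
\begin{enumerate}
\item Let $A_R$ be perturbations of $H_R$ of range $\rho$. Suppose that for each $z$ with $\Im z>0$,
\[
\gamma_{A_R}(z/R^2)=\gamma(z/R^2)+o(R^{2-4n}),\qquad R\to\infty .
\]
Then $\rho\geq\rho_n(\gamma)$.
\item Let $\rho>\rho_n(\gamma)$ and let $N$ be arbitrary. For large $R$ there are potentials $V_R$ of range $\rho$ on $M_R$ such that
\begin{equation}\label{match}
\gamma_{V_R}(z)=\gamma(z)+\cO(z^{2n+1})
\end{equation}
in a complex neighborhood of $0$, uniformly in $R$, and
\begin{equation}\label{kernel}
(G_{V_R}-G_R)(z/R^2;Rx,Ry)=\frac{R^{4-2d}g_z(x)g_z(y)}{(\gamma_{V_R}+\Sigma_R)(z/R^2)}+\cO(R^{-N}).
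\end{equation}
Here $g_z$ refers to $R=1$. The $V_R$ converge as $R\to\infty$, and on $\rr^d$ they do not depend on $R$.
\end{enumerate}
\end{theorem}
The proof does not use the bound on the degree of $\gamma$. So on $\rr^d$, real numbers $\gamma_0,\dots,\gamma_{2n}$ are the first Taylor coefficients of $\gamma_V$ for some potential of range $\rho$ if and only if $\bK_n(\rho)>0$.

\begin{proof}
Apply Lemma \ref{pos} at $z_j=\ii j/R^2$, $j=1,\dots,n$. We have $v/t_{A_R}=u+(\gamma_{A_R}-\gamma)\varphi_0$ and $|z_j-\bar z_k|\geq2R^{-2}$. Therefore the matrix $[K_\rho(z_j,\bar z_k)]$, computed for the curvature $\kappa$, is within $o(R^{4-4n})$ of a positive semidefinite matrix.

Passing to divided differences in both variables is a congruence by a matrix of norm $\cO(R^{2n-2})$. It turns the error into $o(1)$. By joint analyticity in $(z,w,\kappa)$, it turns $[K_\rho(z_j,\bar z_k)]$ into a matrix converging to $\bK_n(\rho)$. So $\bK_n(\rho)\geq0$, which proves the first part.

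For the second part, decrease $\rho$ slightly so that $u_0(\rho)\neq0$. With $m^*:=-u'(\rho)/u(\rho)$ we have
\[
K_\rho(z,w)=u(z,\rho)u(w,\rho)\frac{m^*(z)-m^*(w)}{z-w}.
\]
So at $\kappa=0$ the $n\times n$ Hankel matrix of $m^*$ is congruent to $\bK_n(\rho)$, and it is positive definite. In the same way, every Hankel matrix of $m_\ell^0$ is congruent to a Gram matrix of the Taylor coefficients of $\varphi_\ell$ in $L^2(0,\rho)$. These are positive definite too.

Choose large integers $L$ and $n'>n$. By (A4), extend the Taylor polynomial of $m^*$ of degree $2n$ to degree $2n'$, keeping the Hankel matrix positive. Theorem \ref{jets} then gives potentials $V_R$ such that, uniformly in $R$,
\[
m_0^{V_R}=m^*+\cO(z^{2n+1}),\qquad m_\ell^{V_R}=m_\ell^0+\cO(z^{2n'+1}),\quad1\leq\ell\leq L .
\]
At $z=0$, the solution $y_0$ is a nonzero multiple of $u$ for $r\geq\rho$, so $\cW(y_0,\varphi_0)\neq0$ there. Hence \eqref{gV} implies \eqref{match}.

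The radial wave gives the main term of \eqref{kernel}. For $1\leq\ell\leq L$ and small non-real $z$, we have
\[
|m^+_\ell-m_\ell^{V_R}|\geq|\Im z|Y_\ell,\qquad|m_\ell^+-m^0_\ell|\geq|\Im m_\ell^0|\geq c|\Im z| .
\]
By \eqref{t}, $\|D_\ell(z)\|\leq C|z|^{2n'+1}|\Im z|^{-2}$.

Now rescale $M_R$ to $M$. The range becomes $\rho/R$, operators $D_\ell(z/R^2)$ are divided by $R^2$, and kernels are multiplied by $R^{d-2}$. By Lemma \ref{tail}, the waves $1\leq\ell\leq L$ contribute $\cO(R^{-N})$ if $n'$ is large. By the same lemma and the bound $\|D_\ell\|\leq2/|\Im z|$, all waves $\ell>L$ together contribute $\cO(R^{-N})$ if $L$ is large.
\end{proof}

\subsection{Green's functions and their poles to all orders}

\begin{theorem}\label{main}
Let $d\geq2$.
\begin{enumerate}
\item Suppose that \eqref{cond} holds. For every $N$ there are potentials $V_R$ of fixed range such that $A_R=H_R+V_R$ satisfies \eqref{real}. On $\rr^d$ they do not depend on $R$.
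\item Suppose that \eqref{cond} holds, $M=\Sp^d$, and $T>0$. The $V_R$ can be chosen so that, in addition, every zero of $\gamma+\Sigma_R$ in $|z|\leq TR^{-2}$ lies within $\cO(R^{-N})$ of an eigenvalue of $H_R+V_R$.
\item Suppose that \eqref{cond} fails. Then for no family of perturbations of fixed range is the left-hand side of \eqref{real} $o(R^{6-2d})$.
\end{enumerate}
\end{theorem}
In particular, the second part turns the shifted poles computed in \cite[Sect.~4.4]{DGR} into asymptotics of true eigenvalues whenever \eqref{cond} holds.

\begin{proof}
1. By Proposition \ref{radii} we can apply Theorem \ref{range} with $4n+2\geq\max(N,d-1)$. After rescaling, the bound $\|D_A\|\leq2/|\Im z|$ gives $|t_{V_R}(z/R^2)|\leq CR^{d-2}$, that is,
\[
|(\gamma_{V_R}+\Sigma_R)(z/R^2)|\geq cR^{2-d}.
\]
By \eqref{match}, replacing $\gamma_{V_R}$ with $\gamma$ changes the main term of \eqref{kernel} by $\cO(R^{-4n-2})$.

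2. Put $\zeta=R^2z$. Then $\gamma+\Sigma_R$ equals $R^{2-d}\Sigma_1(\zeta)$ plus a polynomial in $\zeta$ of bounded degree. The function $\Sigma_1$ is meromorphic and is not a polynomial. Let $\Pi(\zeta)$ be a polynomial of least degree that removes its poles in $|\zeta|\leq T+2$. The functions $f_R:=\Pi\cdot(\gamma+\Sigma_R)$ lie in a fixed finite-dimensional space of holomorphic functions, and $\|f_R\|\geq cR^{2-d}$.

By compactness of the unit sphere of this space and Hurwitz's theorem, there is a $k$ with the following properties. Each $f_R$ has at most $k$ zeros in $|\zeta|\leq T+1$. For small $\eta$, we have $|f_R(\zeta)|\geq c\|f_R\|\eta^k$ whenever $|\zeta|\leq T+\frac12$ and $\zeta$ is at distance at least $\eta$ from these zeros.

Take $\eta=R^{-N}$. Around a given zero, one of the circles of radii $2\eta,4\eta,\dots,2(k+1)\eta$ keeps this distance from all zeros. If $n$ is large, \eqref{match} and Rouch\'e's theorem give a zero of $\Pi\cdot(\gamma_{V_R}+\Sigma_R)$ inside that circle. It is not a zero of $\Pi$, so $\gamma_{V_R}+\Sigma_R$ vanishes there. At this energy $y_0$ is proportional to $\psi_0$ for $r\geq\rho$, so it is an eigenfunction.

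3. Here $d\geq5$ and $\gamma_0=0$, so $F_R(z/R^2)=\cO(R^{-2})$. Suppose that the left-hand side of \eqref{real} is $o(R^{6-2d})$. Averaging over angles gives $t_{A_R}-1/F_R=o(R^2)$ at the energy $z/R^2$. Hence $F_Rt_{A_R}\to1$, and $\gamma_{A_R}-\gamma=o(R^{-2})$. By Theorem \ref{range}, $\rho\geq\rho_1(\gamma)$. But $\rho_1(\gamma)=\infty$ by Proposition \ref{radii}.
\end{proof}

\appendix
\section{Nevanlinna functions}

A \emph{Nevanlinna function} is a holomorphic function on the upper half-plane with $\Im f\geq0$, extended by $f(\bar z)=\overline{f(z)}$. The following facts are classical \cite{Akh}.

\begin{itemize}
\item[(A1)] Every Nevanlinna function, and the constant $\infty$, is a locally uniform limit on $\cc\setminus\rr$ of finite sums $\sum a_j/(\lambda_j-z)$ with $a_j\geq0$ and $\lambda_j\in\rr$. For rational functions the difference can be made small on compact subsets of $\cc$. This follows from the integral representation, since constants and linear terms are limits of terms with distant poles.

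\item[(A2)] Every rational Nevanlinna function of $\zeta$ is obtained from $0$ by finitely many maps $m\mapsto m+\zeta$ and real M\"obius maps of determinant $1$. Indeed, after a M\"obius map a non-constant one has the form $\zeta+f_1$, where $f_1$ is a Nevanlinna function of lower degree.

\item[(A3)] A holomorphic function $\tau$ on the upper half-plane satisfies $\Im\tau\geq|\tau|^2\Im z$ if and only if $\tau=\int(\lambda-z)^{-1}\dd\mu(\lambda)$ with $\mu\geq0$ and $\mu(\rr)\leq1$. For $\tau\neq0$ this is equivalent to $-1/\tau-z$ being a Nevanlinna function.

\item[(A4)] Let $a_0,\dots,a_{2n}$ be real, with $[a_{j+k+1}]_{j,k=0}^{n-1}>0$. There is a finitely supported measure $\mu\geq0$ with $\int t^j\dd\mu=a_{j+1}$ for $j<2n$. Then $a_0+\int z(1-tz)^{-1}\dd\mu(t)$ is a rational Nevanlinna function with Taylor coefficients $a_0,\dots,a_{2n}$. Moreover, the next Hankel matrix is positive definite if $a_{2n+1}$ is large enough.
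\end{itemize}

\end{document}
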